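\documentclass[aps,pre,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tmin}{\mathcal{T}_{\mathrm{min}}}
\newcommand{\Trope}{\mathcal{T}_{\mathrm{rope}}}
\newcommand{\lopt}{l_{\mathrm{opt}}}

\begin{document}

\title{Physics of free climbing on general walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noise driven motion between moving reflecting and absorbing boundaries provides a model of multi-pitch climbing.
So far, the model has been optimized over pitches of one common length and solved only for straight walls.
We optimize over all belay positions on general non-descending walls.
The shortest mean climbing time equals an explicit integral of the local slope, up to a rigorous error bound that depends on how much the slope varies and not on the number of pitches.
The best common pitch length can be slower by an arbitrarily large factor.
Two rules valid for straight walls fail in general: the optimal rope need not divide the route evenly, and a better climber may need a shorter rope.
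Finally, we construct a belay rule which uses no information about the wall ahead and loses at most the factor $(1+\sqrt5)/2$.
No deterministic rule of this kind guarantees a smaller factor.
\end{abstract}

\maketitle

\section{Introduction}

The mean first passage time (MFPT) is the basic measure of the speed of noise induced barrier crossing \cite{kramers,gardiner}.
It can be reduced by stochastic resetting \cite{evans}, by reshaping the barrier \cite{palyulin,chupeau}, or by a ratchet which blocks the way back \cite{simon}.
If every use of the ratchet takes time, one has to decide where to use it.

Dybiec, Capa{\l}a and Barbasz \cite{dcb} posed this problem as a model of free climbing.
A route of length $L$ is cut into pitches of the rope length $l$, and the noise intensity represents the climber's skill.
They solved the flat wall and the fixed slope, and evaluated the parabolic wall for selected parameters.
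They concluded that the optimal rope is one of the lengths $L/n$, $n\in\mathbb{N}$, and that it grows with skill.
For curved walls these conclusions were not proved, the minimal time was not determined, and unequal pitches were not optimized.

After a change of variables, given below, the model becomes a problem known as dynamic lot sizing \cite{wagner} or packet acknowledgment \cite{dooly}.
When the future input is unknown and arbitrary, the best deterministic rules for these problems lose a factor of 2 \cite{dooly,heuvel}, and the best randomized rule loses $e/(e-1)$ \cite{karlin}.
Recent work treats other delay costs \cite{bhore} and lookahead \cite{christou}.
Non-descending walls correspond to non-increasing arrival rates, for which, to our knowledge, the optimal factor was not known.

Here we determine the minimal climbing time on general walls, with an explicit error bound, see Eq.~(\ref{eq:main}).
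We then show that the optimum of Ref.~\cite{dcb} can be beaten by any factor, that both of its conclusions fail on curved walls, and what remains true of the dependence on skill.
Lastly, we prove that the optimal deterministic factor for an unknown non-descending wall is the golden ratio, see Eq.~(\ref{eq:golden}).

\section{Model}

As in Ref.~\cite{dcb}, the climber obeys the Langevin equation
\begin{equation}
\frac{dx}{dt}=-V'(x)+\sigma\xi(t),
\end{equation}
where $\xi$ is unit Gaussian white noise and $\sigma$ is the skill.
The wall $V$ is continuous, piecewise $C^1$ and non-decreasing on $[x_i,x_f]$.
It has width $\Delta$, height $H$ and arc length $L$.
We write $\beta=2/\sigma^2$.
A pitch starts at a reflecting point $a$, called a belay, and ends at an absorbing point $b$.
Its MFPT is \cite{gardiner}
\begin{equation}
T(a,b)=\beta\int_a^b dy\int_a^y dz\,e^{\beta[V(y)-V(z)]}.
\label{eq:T}
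\end{equation}
Preparing a pitch takes the time $\kappa>0$.
A \emph{plan} $x_i=x_0<x_1<\dots<x_n=x_f$ therefore has the mean duration
\begin{equation}
\mathcal{T}=n\kappa+\sum_{j=1}^n T(x_{j-1},x_j).
\label{eq:plan}
\end{equation}
Let $\Tmin$ be its minimum over all plans.
The minimum exists because $T$ is continuous and only finitely many $n$ compete.
Reference~\cite{dcb} admits only plans with $\lceil L/l\rceil$ pitches, all but the last of arc length $l$.
We denote the minimum over these fixed-rope plans by $\Trope$, and a minimizing rope by $\lopt$.

Reacting to the random course of the climb cannot beat $\Tmin$.
Indeed, $f(x)=T(a,x)$ solves $\beta^{-1}f''-V'f'=1$ with $f'(a)=0$.
By Dynkin's formula, a pitch ended at any stopping time $t$ of finite mean has the mean duration $\langle T(a,x(t))\rangle$.
The mean time of an adaptive strategy is thus an average of expressions (\ref{eq:plan}).

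It is convenient to introduce
\begin{equation}
m(a,b)=\sqrt\beta\int_a^b e^{-\beta V}dx,\quad
s(a,b)=\sqrt\beta\int_a^b e^{\beta V}dx,
\end{equation}
so that $T(a,b)=\int_a^b m(a,y)\,ds(a,y)$.
If $s$ is read as time and $m$ as the amount of arriving packets, $T$ is the total waiting time of a batch.
This is the acknowledgment problem with the arrival rate $e^{-2\beta V}$.

Splitting the integration domain in Eq.~(\ref{eq:T}) gives, for $a\le b\le c$,
\begin{equation}
\begin{split}
T(a,c)&=T(a,b)+T(b,c)+R(a,b,c),\\
R(a,b,c)&=m(a,b)\,s(b,c).
\end{split}
\label{eq:split}
\end{equation}
Thus $R$ is the climbing time saved by a belay at $b$.
Adding or removing a belay cannot improve an optimal plan, so such a plan satisfies
\begin{equation}
R(x_{j-1},u,x_j)\le\kappa,\qquad R(x_{j-1},x_j,x_{j+1})\ge\kappa
\label{eq:local}
\end{equation}
for all $u\in[x_{j-1},x_j]$.

Neither $T$ nor $R$ changes when a constant is added to $V$.
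With the choice $V(b)=0$, we have $ds\le dm$ below $b$ and $dm\le ds$ above $b$.
Hence
\begin{equation}
\begin{aligned}
s(a,b)&\le m(a,b), & T(a,b)&\le \tfrac12 m(a,b)^2,\\
m(b,c)&\le s(b,c), & T(b,c)&\le \tfrac12 s(b,c)^2,
\end{aligned}
\label{eq:mono}
\end{equation}
and consequently
\begin{equation}
R(a,b,c)\ge2\sqrt{T(a,b)\,T(b,c)}.
\label{eq:geo}
\end{equation}
By continuity, every interval $(a,c)$ contains a point $b$ for which $m(a,b)=s(b,c)$ when $V(b)=0$.
There Eqs.~(\ref{eq:split}) and (\ref{eq:mono}) give $T(a,c)\le2R(a,b,c)$.
By Eq.~(\ref{eq:local}), every pitch of an optimal plan therefore obeys
\begin{equation}
T(x_{j-1},x_j)\le2\kappa.
\label{eq:twokappa}
\end{equation}

\section{Results \& Discussion}

Straight walls come first, since they supply the local ingredients of the general formula.
We then turn to curved walls, compare the result with fixed-rope climbing, and finish with walls that are not known in advance.

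\subsection{Flat wall and fixed slope (linear potential)}

For $V=Fx$, a pitch of width $y$ takes \cite{dcb}
\begin{equation}
\tau_F(y)=\frac{e^{\beta Fy}-1-\beta Fy}{\beta F^2}
=\sum_{k\ge2}\frac{\beta^{k-1}F^{k-2}y^k}{k!}.
\label{eq:tau}
\end{equation}
This function is strictly convex, so optimal pitches are equal.
For $n<n'$, the series shows that $n\tau_F(\Delta/n)-n'\tau_F(\Delta/n')$ increases with $\beta$.
The optimal number of pitches therefore cannot increase with skill, which confirms both conclusions of Ref.~\cite{dcb} for straight walls.

Define the optimal time per unit width,
\begin{equation}
p(F)=\min_{y>0}\frac{\kappa+\tau_F(y)}{y}.
\label{eq:pdef}
\end{equation}
The minimizer $d=d(F)$ solves $d\,\tau_F'(d)-\tau_F(d)=\kappa$, which yields
\begin{equation}
\begin{gathered}
d(F)=\frac{\theta}{\beta F},\qquad p(F)=\frac{e^\theta-1}{F},\\
\theta=1+W_0\!\left(\frac{\beta\kappa F^2-1}{e}\right).
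\end{gathered}
\label{eq:lambert}
\end{equation}
Here $W_0$ is the principal Lambert function.
A similar optimization determines checkpoint intervals in computing \cite{daly}.
As $F\to0$, we recover the values $d(0)=\sigma\sqrt\kappa$ and $p(0)=2\sqrt\kappa/\sigma$ of Ref.~\cite{dcb}.

By the series (\ref{eq:tau}), $p$ increases and $d$ decreases with $F$, and $y\tau_F'(y)\ge2\tau_F(y)$.
The last inequality gives $\tau_F(d)\le\kappa$.
Together with convexity, this implies
\begin{equation}
\tau_F(y)\le p(F)\,y\le2\kappa\qquad\text{for }y\le d(F).
\label{eq:short}
\end{equation}
We also have, for $\lambda\ge1$ and $q=2F\sqrt\kappa/\sigma$,
\begin{equation}
p(\lambda F)\le\lambda p(F),\qquad p(F)\le(1+q)\,p(0).
\label{eq:pgrowth}
\end{equation}
The first bound follows by trying $y=d(F)/\lambda$ in Eq.~(\ref{eq:pdef}).
For the second, try $y=d(0)/(1+q)$, for which $\tau_F(y)\le\kappa e^{q/(1+q)}/(1+q)^2\le\kappa$.

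\subsection{General walls (shortest climbing time)}

Let $V'\ge0$ be continuous, and let $\nu<\infty$ be the total variation of $\ln p(V'(x))$ on $[x_i,x_f]$.
For all $\sigma$ and $\kappa$,
\begin{equation}
-6\kappa\nu\;\le\;\Tmin-\int_{x_i}^{x_f}p(V'(x))\,dx\;\le\;\kappa+2\kappa\nu.
\label{eq:main}
\end{equation}
Integrating a locally optimal cost is the idea behind Newell's continuum approximation for dispatching \cite{newell}.
Equation~(\ref{eq:main}) bounds the error without assuming that pitches are short or that the slope varies slowly.

In the proof, $I$ denotes the integral of $p(V')$ over one pitch, and $v$ the variation of $\ln p(V')$ on that pitch.
By Eq.~(\ref{eq:T}), the MFPT of an interval lies between the values of $\tau_F$ for its smallest and its largest slope.

For the upper bound, start at $x_i$ and move from each belay $a$ to the point $b$ given by
\begin{equation}
b-a=d(F),\qquad F=\max_{[a,b]}V'.
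\label{eq:explicit}
\end{equation}
If there is no solution, put $b=x_f$, in which case $b-a<d(F)$.
Equation~(\ref{eq:short}) gives
\[
I\ge e^{-v}p(F)(b-a)\ge p(F)(b-a)-2\kappa v.
\]
A pitch satisfying Eq.~(\ref{eq:explicit}) costs at most $\kappa+\tau_F(b-a)=p(F)(b-a)$.
By Eq.~(\ref{eq:short}), the last pitch costs at most $\kappa+p(F)(b-a)$.
Summing over pitches proves the upper bound.

For the lower bound, take a pitch of an optimal plan.
Its MFPT $T$ is at most $2\kappa$, by Eq.~(\ref{eq:twokappa}).
Cut it into $k=\max\{1,\lceil v\rceil\}$ pieces, each with variation $v/k\le1$.
Apply Eq.~(\ref{eq:pdef}) to the smallest slope on a piece.
It shows that the integral of $p(V')$ over the piece is at most $e^{v/k}(\kappa+T_{\rm piece})$.
By Eq.~(\ref{eq:split}), the times $T_{\rm piece}$ add up to at most $T$, so $I\le e^{v/k}(k\kappa+T)$.
Therefore
\[
I-(\kappa+T)\le(k-1)\kappa+(e-1)\frac vk(k+2)\kappa.
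\]
The right-hand side equals $3(e-1)\kappa v$ for $k=1$, and is at most $(2e-1)\kappa v$ for $k\ge2$.
Both are at most $6\kappa v$, and summation completes the proof.

In particular, the explicit plan (\ref{eq:explicit}) is within $(1+8\nu)\kappa$ of the optimum.
By Eq.~(\ref{eq:pgrowth}), a convex or concave wall with positive slope has
\[
\nu\le\left|\ln\frac{V'(x_f)}{V'(x_i)}\right|.
\]
The error is then a fixed number of preparation times, whatever the skill or the number of pitches.
For the parabola $V=x^2/2$ on $[0,\Delta]$, studied in Ref.~\cite{dcb}, we get $\nu\le\ln(1+2\Delta\sqrt\kappa/\sigma)$.
At fixed $\sigma$ and $\kappa$, the error is $O(\ln\Delta)$, while the integral grows as $\Delta^2/\ln\Delta$.

\subsection{General walls (rope length and skill)}

\emph{The ratio $\Trope/\Tmin$ is unbounded.}
Take $\beta=1$ and $\kappa=N^2$.
Let a flat approach of width $N$ be followed by a slope $F=1$ of width $8\ln N$.
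One pitch on the approach and four equal pitches on the slope give $\Tmin\le9.5\kappa$.
A rope with $l\le8\sqrt2\ln N$ requires at least $N/(8\sqrt2\ln N)$ pitches.
A longer rope places at most one belay on the slope.
Some pitch then contains half of the slope and takes at least $\tau_1(4\ln N)\sim N^2\kappa$.
Hence $\Trope/\Tmin\to\infty$ as $N\to\infty$.

\emph{The optimal rope need not be $L/n$.}
Take any increasing, strictly convex wall, such as the parabola.
Let $l_h$ be the arc length from the base to the point at half height.
The lower half is less steep, so $L/2<l_h<L$.
Put $\kappa=e^{3\beta H/4}$ and let $\beta\to\infty$.
For fixed $a<b$, Eq.~(\ref{eq:T}) gives $\beta^{-1}\ln T(a,b)\to V(b)-V(a)$.
The rope $l_h$ thus takes the time $2\kappa+e^{\beta[H/2+o(1)]}$.
This beats a single pitch, as well as every plan with three or more pitches.
For fixed $\epsilon>0$, it also beats every two-pitch rope with $|l-l_h|\ge\epsilon$, because one pitch then contains one of two fixed intervals of height greater than $H/2$.
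Therefore $\lopt\to l_h$, which lies strictly between $L/2$ and $L$.

\emph{A better climber may need a shorter rope.}
Consider six flat ledges of widths $\delta_j=N^{-1/2}e^{-N\eta_j}$, where
\[
(\eta_1,\dots,\eta_6)=(0.1,\,0.1,\,2,\,2,\,0.1,\,0.1).
\]
Join ledges $j$ and $j+1$ by a vertical step of height $\eta_j+\eta_{j+1}$, and add a step of height $4.1$ at each end.
The ledges lie at the heights $4.1$, $4.3$, $6.4$, $10.4$, $12.5$ and $12.7$, and $L\to16.8$ as $N\to\infty$.
Equation~(\ref{eq:T}) is well defined for this staircase, which we smooth afterwards.
Set $\kappa=1.2$, and compare a weaker climber, $\beta=N$, with a better one, $\beta=N-1$.

Pairs $(z,y)$ on the same ledge contribute $o(1)$ to Eq.~(\ref{eq:T}).
Two whole adjacent ledges in one pitch contribute
\begin{equation}
\beta\delta_j\delta_{j+1}e^{\beta(\eta_j+\eta_{j+1})}\to
\begin{cases}1,&\beta=N,\\ e^{-\eta_j-\eta_{j+1}},&\beta=N-1.\end{cases}
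\label{eq:pairs}
\end{equation}
Ledges $j$ and $j+2$ in one pitch contribute a diverging amount, of order $e^{2N\eta_{j+1}}$.

Move one belay along a ledge without passing another belay.
The contribution of pairs on different ledges is an affine function of its position.
Without increasing this contribution, the belay can thus be moved to a step or merged with a neighbor.
To bound $n$-pitch plans from below, it therefore suffices to divide the whole ledges into at most $n$ consecutive groups.
A group of three ledges has a diverging cost.
This excludes $n\le2$, and leaves only the grouping $(12)(34)(56)$ for $n=3$.

For large $N$, the rope $L/3$ realizes this grouping, as its belays lie near the heights $5.6$ and $11.2$.
The rope $L/4$ has belays near $4.2$, $8.4$ and $12.6$, and realizes $(1)(23)(45)(6)$.
Equation~(\ref{eq:pairs}) gives the following limiting times.

For the weaker climber, the rope $L/3$ takes $3.6+3=6.6$.
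Any plan with $n\ge4$ takes at least $1.2n+\max\{6-n,0\}\ge6.8$.

For the better climber, the rope $L/4$ takes $4.8+2e^{-2.1}<5.05$.
Any plan with $n=3$ takes at least $3.6+2e^{-0.2}+e^{-4}>5.25$, and any plan with $n\ge5$ takes at least $6$.

Thus, for large $N$, the weaker climber uses three pitches and the better one uses four.
This holds both among all plans and among fixed-rope plans.
In the latter case, $\lopt\ge L/3$ for the weaker climber and $\lopt<L/3$ for the better one.
Now fix $N$, tilt the steps and ledges slightly, and round the corners.
As this perturbation vanishes, $T(a,b)$ converges uniformly, and the belays of the ropes $L/3$ and $L/4$ converge as well.
The comparisons above are strict, so the reversal persists on smooth, strictly increasing walls.

\emph{The reversal is limited.}
On any wall, compare plans attaining $\Tmin$ for the skills $\sigma<\sigma'$.
If they have $n$ and $n'$ pitches, and their longest pitches have the lengths $l$ and $l'$, then
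\begin{equation}
n'\le2n-1,\qquad l'\ge l/3.
\label{eq:skill}
\end{equation}
To see this, suppose that a closed pitch $[a,c]$ of the first plan contains three consecutive points $u<w<z$ of the second.
Since $V$ is non-decreasing, $R$ strictly increases with $\beta$.
Equation~(\ref{eq:local}) then gives the contradiction
\[
\kappa\ge R_\sigma(a,w,c)\ge R_\sigma(u,w,z)>R_{\sigma'}(u,w,z)\ge\kappa.
\]
Each pitch of the first plan thus contains at most two of the $n'+1$ points of the second, and is covered by at most three of its pitches.
This proves Eq.~(\ref{eq:skill}).

\subsection{Unknown walls (on-sight climbing)}

A deterministic \emph{on-sight rule} assigns a plan to every wall, in such a way that the belays below any $x$ depend only on $V$ restricted to $[x_i,x]$.
In particular, they do not depend on whether the wall ends at $x$.
For all $\sigma$ and $\kappa$, we show that
\begin{equation}
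\min_{\text{on-sight rules}}\ \sup_{\text{walls}}\ \frac{\mathcal{T}}{\Tmin}
=\varphi=\frac{1+\sqrt5}{2}.
\label{eq:golden}
\end{equation}
We measure time in units of $\kappa$, and $m$ and $s$ in units of $\sqrt\kappa$.
We write $r=\varphi-1=1/\varphi$, so that $r+r^2=1$.

\subsubsection{The rule}

Let $U(x)$ be the minimal time for the wall cut at $x$, with $U(x_i)=1$.
Put $C(x_i)=1$, and $C(u)=U(u)+1$ for $u>x_i$.
Optimizing over the last belay gives the usual recursion \cite{wagner}
\begin{equation}
U(x)=\min_{u\le x}\,[C(u)+T(u,x)].
\end{equation}
Truncating a plan, or extending its last pitch, shows that $0\le U(x')-U(x)\le m(x_i,x')s(x,x')$ for $x<x'$.
Hence $U$ is continuous.

Let $b$ be the current belay.
Let $A_b$ be the mean time accumulated so far, including the preparation at $b$, so that $A_{x_i}=1$.
The next belay $c$ is the infimum of those $x>b$ for which
\begin{equation}
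A_b+T(b,x)>\varphi\,[U(w)+T(w,x)]
\label{eq:rule}
\end{equation}
holds for some $w\in(b,x]$.
If there is no such $x$, the pitch runs to the top.
This is an on-sight rule.
Comparison with the running optimum is a standard device in online algorithms \cite{borodin}, and a test based on a hypothetical earlier acknowledgment appears in Ref.~\cite{karlin}.

\subsubsection{The rule loses at most the factor $\varphi$}

For $x\ge b$ and $u\le x$, define the margins
\[
\begin{split}
h_b(u,x)&=\varphi\,[C(u)+T(u,x)]-A_b-T(b,x),\\
Z_b(x)&=\min_{u\le x}h_b(u,x)=\varphi U(x)-A_b-T(b,x).
\end{split}
\]
We need $Z_b(x_f)\ge0$ for the last belay $b$.
A new belay at $c$ lowers all margins by one: $h_c(u,c)=h_b(u,c)-1$.
By Eq.~(\ref{eq:split}), for $u\le b$,
\begin{equation}
h_b(u,x)=h_b(u,b)+\varphi R(u,b,x)+rT(b,x),
\label{eq:old}
\end{equation}
while for $u>b$,
\begin{equation}
h_b(u,x)=\varphi+Z_b(u)+rT(u,x)-R(b,u,x).
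\label{eq:new}
\end{equation}
Condition (\ref{eq:rule}) reads $h_b(w,x)<\varphi$.
By the definition of $c$ and continuity,
\begin{equation}
h_b(u,x)\ge\varphi\qquad\text{for }b<u\le x\le c.
\label{eq:safe}
\end{equation}
On the last pitch the same holds with $c=x_f$.

We prove by induction that every belay $b$ is in at least one of two states:
\begin{itemize}
\item[(I)] $h_b(u,b)\ge r$ for all $u\le b$.
\item[(II)] $h_b(u,b)\ge0$ for all $u\le b$, and the preceding pitch $[a,b]$ has $T(a,b)\ge r$.
\end{itemize}
The base is in state (I), because its margin is $\varphi-1$.
In state (II), Eq.~(\ref{eq:safe}) for the preceding pitch gives $h_b(u,b)\ge r$ for $a<u\le b$.
So a margin $h_b(u,b)<r$ is possible only in state (II) with $u\le a$.
In the induction step we set $V(b)=0$.

\emph{Step 1. Either $T(b,c)\ge r$, or $b$ is in state (II) and}
\begin{equation}
s(b,c)\ge\varphi\,m(a,b).
\label{eq:dich}
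\end{equation}
Take $x$ arbitrarily close to $c$ and $w\in(b,x]$ satisfying Eq.~(\ref{eq:rule}).
By Eq.~(\ref{eq:new}), $R(b,w,x)>Z_b(w)$.
If $Z_b(w)\ge r$, then $T(b,x)>r$.

Otherwise, $Z_b(w)=h_b(u,w)<r$ for some $u$.
For $x$ close to $c$, all margins with $b<u\le w\le x$ exceed $1$ by uniform continuity.
This follows from Eq.~(\ref{eq:safe}) if $c>b$, and from Eq.~(\ref{eq:new}) and $Z_b(b)\ge0$ if $c=b$.
Hence $u\le b$, and $h_b(u,b)<r$ by Eq.~(\ref{eq:old}).
So state (II) holds and $u\le a$.
Equations~(\ref{eq:old}) and (\ref{eq:mono}) now give
\[
\begin{split}
\varphi\,m(a,b)s(b,w)\le Z_b(w)&<m(b,w)s(w,x)\\
&\le s(b,w)s(b,x).
\end{split}
\]
Dividing by $s(b,w)$ and letting $x\to c$ proves the claim.
Both alternatives imply $c>b$.

\emph{Step 2. If $T(b,c)\ge r$, then $c$ is in state (II).}
We need $h_b(u,c)\ge1$ for all $u\le c$.
For $u>b$, this follows from Eq.~(\ref{eq:safe}).
If $u\le b$ and $h_b(u,b)\ge r$, Eq.~(\ref{eq:old}) gives $h_b(u,c)\ge r+r^2=1$.
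In the remaining case, state (II) holds and $u\le a$.
Then Eq.~(\ref{eq:geo}) gives $h_b(u,c)\ge\varphi R(a,b,c)\ge2\varphi r=2$.

\emph{Step 3. If $T(b,c)<r$, then $c$ is in state (I).}
By Step 1, $b$ is in state (II) and Eq.~(\ref{eq:dich}) holds.
We need $h_b(u,c)\ge\varphi$ for all $u\le c$.
For $u>b$, this is Eq.~(\ref{eq:safe}).
For $u\le a$, Eqs.~(\ref{eq:old}), (\ref{eq:dich}) and (\ref{eq:mono}) give
\[
h_b(u,c)\ge\varphi^2m(a,b)^2\ge2\varphi^2T(a,b)\ge2\varphi.
\]
For $a<u\le b$, put
\[
Q=m(a,b)\,s(u,b),\qquad\lambda=T(a,u)/T(a,b).
\]
We have $Q\ge\int_u^b m(a,y)\,ds(a,y)=T(a,b)-T(a,u)$.
Therefore $Q\ge R(a,u,b)$ and $Q\ge(1-\lambda)r$.
Equation~(\ref{eq:new}) for the preceding pitch gives $h_b(u,b)\ge r+Z_a(u)-Q$.
Equations~(\ref{eq:mono}) and (\ref{eq:dich}) give $R(u,b,c)\ge\varphi Q$.
Inserting both bounds into Eq.~(\ref{eq:old}), and using $\varphi^2-1=\varphi$, we find
\begin{equation}
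h_b(u,c)\ge r+Z_a(u)+\varphi Q\ge\varphi+Z_a(u)-\lambda.
\end{equation}

It remains to show that $Z_a(u)\ge\lambda$, i.e., that $h_a(z,u)\ge\lambda$ for all $z\le u$.
For $z>a$, this follows from Eq.~(\ref{eq:safe}).
For $z\le a$, note that $T(a,y)$ is a convex function of $s(a,y)$, because its slope $m(a,y)$ increases.
It vanishes at $y=a$, so $s(a,u)\ge\lambda s(a,b)$.
Each of the three non-negative terms of $h_a(z,u)$ in Eq.~(\ref{eq:old}) is thus at least $\lambda$ times the corresponding term of $h_a(z,b)$.
Finally, $h_a(z,b)=h_b(z,b)+1\ge1$.
This completes the induction.

By Step 1, of any two consecutive pitches before the last, at least one has $T\ge r$.
The MFPTs of all pitches add up to at most $T(x_i,x_f)$, so the plan is finite.
On the last pitch, Eqs.~(\ref{eq:old}) and (\ref{eq:safe}) show that all margins are non-negative.
Hence $\mathcal{T}\le\varphi\Tmin$.

\subsubsection{No rule guarantees a smaller factor}

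Arc length plays no role here, so rescaling $x$ and $V$ separately allows us to take $\beta=\kappa=1$ and $x_i=0$.
Suppose that a rule guarantees a factor $\rho\in(1,\varphi)$.
Then
\begin{equation}
\gamma=\frac{2-\rho}{\rho-1}+1-\rho=\frac{1+\rho-\rho^2}{\rho-1}>0.
\end{equation}
Fix an integer $K$ with $(K-1)\gamma>\rho$, and build a wall of $K$ stairs of width $\epsilon$.
The first stair is flat.
Each later stair rises smoothly by $3\ln(1/\epsilon)$ over its initial width $\epsilon^5$, and is flat afterwards.
The error terms below refer to $\epsilon\to0$ at fixed $K$ and $\rho$.

Let $0\le t\le3$ and $0\le a-(k-1)\epsilon\le3\epsilon^2$.
With $V(k\epsilon)=0$, direct integration gives
\[
m(a,k\epsilon)=\epsilon+O(\epsilon^2),\quad
s(k\epsilon,k\epsilon+t\epsilon^2)=t/\epsilon+O(\epsilon^2).
\]
The MFPT within a single stair is $O(\epsilon^2)$.
Equation~(\ref{eq:split}) therefore gives
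\begin{equation}
T(a,k\epsilon+t\epsilon^2)=t+O(\epsilon).
\label{eq:stair}
\end{equation}
The plan with belays at $0,\epsilon,\dots,(k-1)\epsilon$ shows that
\begin{equation}
U(k\epsilon+t\epsilon^2)\le k+t+O(\epsilon).
\label{eq:offline}
\end{equation}

Let $A(x)$ be the time taken by the rule on the wall cut at $x$, and put $D_k=A(k\epsilon)-\rho k$.
The assumed guarantee requires $D_k\le O(\epsilon)$.
We show by induction that
\begin{equation}
D_k\ge1-\rho+(k-1)\gamma-O(\epsilon),
\label{eq:debt}
\end{equation}
and that the last belay below $k\epsilon$ lies in $[(k-1)\epsilon,(k-1)\epsilon+3\epsilon^2]$.
Both claims hold for $k=1$, since a belay in $(0,\epsilon)$ would give $D_1\ge2-\rho>0$.

Assume that they hold for $k<K$.
If there were no belay in $[k\epsilon,k\epsilon+3\epsilon^2]$, Eq.~(\ref{eq:stair}) would give $D_{k+1}\ge4-2\rho-O(\epsilon)$, which is impossible.
Let the first such belay be at $k\epsilon+t\epsilon^2$.
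The wall may end immediately above it, so Eqs.~(\ref{eq:stair}) and (\ref{eq:offline}) imply
\[
\rho k+D_k+t+1\le\rho(k+t)+O(\epsilon).
\]
By Eq.~(\ref{eq:debt}), this forces $t\ge(2-\rho)/(\rho-1)-O(\epsilon)$.
Consequently,
\[
D_{k+1}\ge D_k+t+1-\rho-O(\epsilon)\ge D_k+\gamma-O(\epsilon).
\]
A further belay below $(k+1)\epsilon$ would give $D_{k+1}\ge2-\rho-O(\epsilon)$, which is again impossible.
This proves both claims for $k+1$.

For $k=K$, Eq.~(\ref{eq:debt}) gives $D_K\ge1-O(\epsilon)$, contradicting $D_K\le O(\epsilon)$.
This completes the proof of Eq.~(\ref{eq:golden}).

\section{Final remarks}

On a curved wall, the length of a pitch should follow the local slope.
The explicit choice (\ref{eq:explicit}) is optimal up to $1+8\nu$ preparation times, whereas the best fixed rope can be slower by any factor.
The rope lengths $L/n$ and the growth of the optimal rope with skill are exact for straight walls, but do not extend to general ones.
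For freely placed belays, the weaker relation (\ref{eq:skill}) always holds.

Not knowing the wall costs at most the golden ratio, and this value is sharp for deterministic rules.
In the acknowledgment problem, it means that a non-increasing arrival rate lowers the optimal deterministic factor from $2$ to $\varphi$.
Randomized rules are not subject to our lower bound.
We do not claim that the constants in Eqs.~(\ref{eq:main}) and (\ref{eq:skill}) are optimal.
As in Ref.~\cite{dcb}, descending sections are excluded, and a longer rope carries no cost of its own.

\section*{Data availability}
All results are analytical, and no data were generated.

\begin{thebibliography}{99}
\bibitem{kramers} H. A. Kramers, Physica \textbf{7}, 284 (1940).
\bibitem{gardiner} C. W. Gardiner, \emph{Stochastic Methods} (Springer, Berlin, 2009).
\bibitem{evans} M. R. Evans and S. N. Majumdar, Phys. Rev. Lett. \textbf{106}, 160601 (2011).
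\bibitem{palyulin} V. V. Palyulin and R. Metzler, How a finite potential barrier decreases the mean first passage time, arXiv:1203.1492.
\bibitem{chupeau} M. Chupeau \emph{et al.}, Optimizing Brownian escape rates by potential shaping, Proc. Natl. Acad. Sci. USA \textbf{117}, 1383 (2020).
\bibitem{simon} S. M. Simon, C. S. Peskin, and G. F. Oster, Proc. Natl. Acad. Sci. USA \textbf{89}, 3770 (1992).
\bibitem{dcb} B. Dybiec, K. Capa{\l}a, and J. Barbasz, Physics of free climbing, Phys. Rev. E \textbf{103}, 062135 (2021), arXiv:2104.10965.
\bibitem{wagner} H. M. Wagner and T. M. Whitin, Manage. Sci. \textbf{5}, 89 (1958).
\bibitem{dooly} D. R. Dooly, S. A. Goldman, and S. D. Scott, On-line analysis of the TCP acknowledgment delay problem, J. ACM \textbf{48}, 243 (2001).
\bibitem{heuvel} W. van den Heuvel and A. P. M. Wagelmans, Worst-case analysis for a general class of online lot-sizing heuristics, Oper. Res. \textbf{58}, 59 (2010).
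\bibitem{karlin} A. R. Karlin, C. Kenyon, and D. Randall, Algorithmica \textbf{36}, 209 (2003).
\bibitem{bhore} S. Bhore, M. Paw{\l}owski, and S. W. Umboh, Online TCP acknowledgment under general delays, arXiv:2604.13428.
\bibitem{christou} D. Christou \emph{et al.}, Online batching with lookahead: Adversarial limits and stochastic gains, arXiv:2610.16013.
\bibitem{daly} J. T. Daly, Future Gener. Comput. Syst. \textbf{22}, 303 (2006).
\bibitem{newell} G. F. Newell, Transp. Sci. \textbf{5}, 91 (1971).
\bibitem{borodin} A. Borodin and R. El-Yaniv, \emph{Online Computation and Competitive Analysis} (Cambridge University Press, Cambridge, 1998).
\end{thebibliography}

\end{document}
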